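\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[british]{babel}
\usepackage{hyperref}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\et}{\text{\rm\'et}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\bg}{(\hspace{-0.06cm}(}
\newcommand{\jg}{)\hspace{-0.06cm})}
\newcommand{\bs}{[\hspace{-0.04cm}[}
\newcommand{\js}{]\hspace{-0.04cm}]}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thma}{Theorem}
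\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\begin{document}
\title{\'Etaleness of the multivariable $(\varphi,\OK^\times)$-modules attached to mod $p$ representations of $\GL_2(K)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p\geq 5$ and let $K$ be a finite unramified extension of $\Qp$. Breuil, Herzig, Hu, Morra and Schraen attach to each representation $\pi$ in a certain abelian category $\mathcal{C}$ of admissible mod $p$ representations of $\GL_2(K)$ a finitely generated $(\psi,\OK^\times)$-module $D_A(\pi)$ over a multivariable Laurent series ring $A$. They show that its largest \'etale quotient computes the Galois representation $V(\pi)$ given by Breuil's generalization of Colmez's functor, and leave open whether $D_A(\pi)$ itself is \'etale. We prove that it always is. Hence $\dim V(\pi)$ equals a multiplicity in the characteristic cycle of $\pi$, and the restriction of $V(\pi)$ to inertia depends only on the restriction of $\pi$ to the Iwahori subgroup. We also extend $D_A(\pi)$ to a $\GL_2(K)$-equivariant sheaf on $\mathbb{P}^1(K)$. The main tool is a Frobenius descent theorem in which the action of $1+p\OK$ takes the place of a connection.
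\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Colmez \cite{C} associates an \'etale $(\varphi,\Gamma)$-module, and hence by Fontaine's theorem \cite{F} a Galois representation, to each smooth mod $p$ representation of $\GL_2(\Qp)$ of finite length with a central character. For $K\neq\Qp$ the mod $p$ representations of $\GL_2(K)$ are far more numerous \cite{BP}. Breuil's extension $D^\vee_\xi$ of Colmez's functor \cite{B} still makes sense for them. It is defined, however, as a projective limit over a family of subspaces of the representation, and even its dimension is difficult to find.

For $K$ unramified over $\Qp$, Breuil, Herzig, Hu, Morra and Schraen \cite[\S3.1]{BHHMS2} found another approach. They localize the Pontryagin dual $\pi^\vee$ of an admissible representation $\pi$ at a system of coordinates of the Iwasawa algebra of $\OK$, and complete for a filtration coming from the pro-$p$ Iwahori subgroup. The result is a module $D_A(\pi)$ over a ring $A$ of Laurent series in $[K:\Qp]$ variables, with an action of $\OK^\times$ and an operator $\psi$. On a natural abelian category $\mathcal{C}$ the module $D_A(\pi)$ is finitely generated, and its rank $m(\pi)$ can be read off from the graded module of $\pi^\vee$. The operator $\psi$ has a linearization
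\begin{equation*}
\beta\colon D_A(\pi)\longrightarrow A\otimes_{\varphi,A}D_A(\pi)\ ,
\end{equation*}
and one gets a Frobenius on $D_A(\pi)$ when $\beta$ is bijective. In that case $D_A(\pi)$ is called \'etale. Whether this always holds is left open in \cite{BHHMS2}. The authors pass instead to the largest \'etale quotient $D_A(\pi)^{\et}$ and prove that it specializes to $D^\vee_\xi(\pi)$. This gives the inequality $\dim D^\vee_\xi(\pi)\leq m(\pi)$, which is one of the main ingredients of their local-global compatibility theorem.

The \'etaleness of $D_A(\pi)$ is also part of the conjecture in \cite{BHHMS3} on the representations occurring in the mod $p$ cohomology of Shimura curves. For these it has been established under genericity and multiplicity assumptions \cite{BHHMS2,BHHMS3,W}. The proofs construct enough explicit vectors in $\pi$ to bound the rank of $D_A(\pi)^{\et}$ from below, so they depend on a precise knowledge of the weights of $\pi$. In this paper we show that $D_A(\pi)$ is \'etale for every object of $\mathcal{C}$.

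In the related constructions of Breuil \cite[Lemma 2.6]{B} and Z\'abr\'adi \cite[Prop.\ 2.3]{Z} one first shows that the analogue of $\beta$ is injective. Bijectivity then follows by comparing ranks and, in several variables, from the absence of invariant ideals in the coefficient ring \cite[Prop.\ 2.1]{Z}. We use the second step, too. The first has no evident analogue for $D_A(\pi)$, since injectivity might be lost in the completion. We prove instead that $\beta$ is \emph{surjective}. Its image is stable under $1+p\OK$, and we show that every submodule of $A\otimes_{\varphi,A}D_A(\pi)$ with this property descends along $\varphi$.

The descent is modelled on Cartier's theorem \cite[Thm.\ 5.1]{K}. The idea of extracting derivations from automorphisms close to the identity, in order to descend along Frobenius, was used for ideals in Iwasawa algebras by Ardakov, Wei and Zhang \cite{AWZ}. Our estimate is also related to the invertibility of $\gamma-1$ on $D^{\psi=0}$ for a usual \'etale $(\varphi,\Gamma)$-module $D$ \cite{CC,H}. The new point is that the estimate is available \emph{before} one has a Frobenius on the module. It comes from the fact that, modulo the centre, the pro-$p$ part of the diagonal torus lies in the Frattini subgroup of the pro-$p$ Iwahori subgroup.

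\subsection{Notations}\label{notations}

Let $p\geq 5$ be a prime and $K$ the unramified extension of $\Qp$ of degree $f$. We put $q:=p^f$ and $U:=1+p\OK$, and denote by $\mathcal{T}\subset\OK$ the set of Teichm\"uller representatives, including $0$. Let $\F$ be a finite field admitting a ring homomorphism $\sigma_0\colon\OK\to\F$, and put $\sigma_j:=\sigma_0^{p^j}$ for $j\in\mathbb{Z}/f\mathbb{Z}$.

Let $G:=\GL_2(K)$, with centre $K^\times$. We write $I$ for the group of matrices in $\GL_2(\OK)$ that are upper triangular modulo $p$, and $I_1$ for its maximal pro-$p$ subgroup. Put
\begin{equation*}
n(u):=\begin{pmatrix}1&u\\0&1\end{pmatrix},\quad t:=\begin{pmatrix}p&0\\0&1\end{pmatrix},\quad T_1:=\begin{pmatrix}U&0\\0&1\end{pmatrix},\quad \overline{N}_1:=\begin{pmatrix}1&0\\p\OK&1\end{pmatrix},
\end{equation*}
and $N_0:=n(\OK)$. An element $\gamma\in\OK^\times$ acts on representations of $G$ through $\diag(\gamma,1)$.

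The image of $n(u)$ in the Iwasawa algebra $R:=\F\bs N_0\js$ is denoted by $[u]$. We have $R=\F\bs Y_0,\dots,Y_{f-1}\js$, where
\begin{equation*}
Y_j:=\sum_{b\in\mathcal{T}\setminus\{0\}}\sigma_j(b)^{-1}[b]\ ,
\end{equation*}
and we put $Y:=Y_0\cdots Y_{f-1}$. Conjugation by $t$ and by $\gamma\in\OK^\times$ gives continuous $\F$-algebra endomorphisms $\varphi$ and $\gamma$ of $R$, with $\varphi[u]=[pu]$ and $\gamma[u]=[\gamma u]$. Note that $\varphi(Y_j)=Y_{j-1}^p$, so $\varphi(Y)=Y^p$.

Following \cite{BHHMS2}, let $A$ be the completion of $R[1/Y]$ for the filtration by total degree. Its elements are the series $\sum_{c\in\mathbb{Z}^f}a_c\underline{Y}^c$, where $\underline{Y}^c:=\prod_jY_j^{c_j}$, such that for each $d$ only finitely many $c$ with $|c|:=\sum_jc_j\leq d$ have $a_c\neq0$. Let $F^dA$ consist of the series involving only terms with $|c|\geq d$. Then $\gr A=\F[y_0^{\pm1},\dots,y_{f-1}^{\pm1}]$, where $y_j$ is the symbol of $Y_j$. In particular, $A$ is a noetherian domain. We put $y:=y_0\cdots y_{f-1}$.

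Let $\Lambda:=\F\bs I_1/(I_1\cap K^\times)\js$, with maximal ideal $\mathfrak{m}$. We need the following description of its $\mathfrak{m}$-adic graded ring, which rests on Lazard's theory (see \cite[\S5.3]{BHHMS1}).
\begin{itemize}
\item The ring $\gr\Lambda$ is the enveloping algebra of the Lie algebra with basis $y_j,z_j,h_j$ ($j\in\mathbb{Z}/f\mathbb{Z}$), where $[y_j,z_j]=h_j$ and all other pairs of basis elements commute. The $y_j$ and $z_j$ have degree $1$, and the $h_j$ have degree $2$.
\item We have $g-1\in\mathfrak{m}^2$ for all $g\in T_1$. The element $z_j$ (resp.\ $h_j$) is the symbol of an $\F$-linear combination $Z_j$ (resp.\ $H_j$) of elements $g-1$ with $g\in\overline{N}_1$ (resp.\ $g\in T_1$).
\end{itemize}
In particular, $\Lambda$ is noetherian and $y^p$ is central in $\gr\Lambda$.

By a \emph{representation} we mean an admissible smooth representation $\pi$ of $G$ over $\F$ with a central character. Its dual $\pi^\vee:=\Hom_\F(\pi,\F)$, with the contragredient action of $G$, is a finitely generated $\Lambda$-module. We give it the $\mathfrak{m}$-adic filtration, where $\mathfrak{m}^e:=\Lambda$ for $e\leq0$. The $A$-module $D_A(\pi)$ is the separated completion of $\pi^\vee[1/Y]:=R[1/Y]\otimes_R\pi^\vee$ for the filtration
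\begin{equation*}
F^d(\pi^\vee[1/Y]):=\bigcup_{k\geq0}Y^{-k}\,\mathfrak{m}^{d+fk}\pi^\vee\qquad(d\in\mathbb{Z})\ .
\end{equation*}
As filtered colimits are exact, we have $\gr D_A(\pi)=(\gr\pi^\vee)[1/y]$. We denote by $\mathcal{C}$ the category of representations $\pi$ for which this is a finitely generated $\gr A$-module. For $\pi$ in $\mathcal{C}$ we put
\begin{equation*}
m(\pi):=\rk_{\gr A}\,(\gr\pi^\vee)[1/y]\ .
\end{equation*}
Here and below the rank of a module over a domain is its generic rank.

For example, let $J\lhd\gr\Lambda$ be the ideal generated by all the $y_jz_j$ and $h_j$. Then $(\gr\Lambda/J)[1/y]=\gr A$. So $\pi$ lies in $\mathcal{C}$ whenever $\gr\pi^\vee$ is killed by a power of $J$. In this case $m(\pi)$ is the multiplicity $m_{\mathfrak{p}_0}(\pi^\vee)$ of $\gr\pi^\vee$ at the minimal prime $\mathfrak{p}_0=(z_0,\dots,z_{f-1})$ of $\gr\Lambda/J$.

\subsection{Description of the results}

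In section \ref{descent} we study filtered $A$-modules $D$ with a semilinear action of $U$ such that each $\gamma-1$ raises degrees by at least $2$. We write the projection of $\varphi^*D:=A\otimes_{\varphi,A}D$ onto $1\otimes D$ as a limit of elements of the skew group ring of $U$ over $A$. It follows that closed $U$-stable submodules of $\varphi^*D$ come from submodules of $D$. In section \ref{etale} we apply this to $D_A(\pi)$ and obtain our main result.

\begin{thma}\label{thmA}
For every $\pi$ in $\mathcal{C}$ the map $\beta\colon D_A(\pi)\to\varphi^*D_A(\pi)$ is an isomorphism. Thus $D_A(\pi)=D_A(\pi)^{\et}$ is an \'etale $(\varphi,\OK^\times)$-module over $A$.
\end{thma}

In particular, in the conjecture of \cite{BHHMS3} \'etaleness is automatic once the representation is known to lie in $\mathcal{C}$. We do not address the question of which representations do.

Let $V(\pi)$ be the representation of $\Gal(\overline{\Qp}/\Qp)$ corresponding to $D^\vee_\xi(\pi)$ under Fontaine's equivalence. (The normalization in \cite{B,BHHMS2} involves a dual and a twist, which do not affect the statements below.) Theorem \ref{thmA} turns the inequality of \cite{BHHMS2} into an equality.

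\begin{thma}\label{thmB}
For every $\pi$ in $\mathcal{C}$ we have $\dim_\F V(\pi)=m(\pi)$. Moreover, $V(\pi)=0$ if and only if $y$ acts nilpotently on $\gr\pi^\vee$.
\end{thma}

The number $m(\pi)$ involves only the action of a compact group, whereas the definition of $V(\pi)$ uses the element $t$. More than the dimension is determined in this way.

\begin{thma}\label{thmC}
Let $\pi$ and $\pi'$ be objects of $\mathcal{C}$. For any $I$-equivariant linear map $\pi\to\pi'$ the induced map $D_A(\pi')\to D_A(\pi)$ commutes with a positive power of $\varphi$. If $\pi_{\mid I}\cong\pi'_{\mid I}$ then $V(\pi)$ and $V(\pi')$ become isomorphic on the Galois group of a finite unramified extension of $\Qp$, and in particular on the inertia subgroup.
\end{thma}

Results of this kind for $\GL_2(\Qp)$ are due to Dotto \cite{D}.

In section \ref{sheaf} we show that the whole Iwahori subgroup acts on $D_A(\pi)$, compatibly with $\beta$. Together with Theorem \ref{thmA} this gives an analogue of Colmez's $D\boxtimes\mathbb{P}^1$.

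\begin{thma}\label{thmD}
For every $\pi$ in $\mathcal{C}$ there is a $G$-equivariant sheaf $\mathfrak{D}_\pi$ on $\mathbb{P}^1(K)$ with $\mathfrak{D}_\pi(\OK)=D_A(\pi)$, together with a continuous $G$-equivariant map $\pi^\vee\to\mathfrak{D}_\pi(\mathbb{P}^1(K))$. Both are functorial in $\pi$. The map is injective if $\pi$ is irreducible and $m(\pi)\neq0$.
\end{thma}

\section{Frobenius descent over $A$}\label{descent}

\subsection{Filtered modules over $A$}

The two lemmata of this subsection are standard, cf.\ \cite[\S3.1.1]{BHHMS2} and \cite{LvO}.

\begin{lem}\label{ringA}
The operators $\varphi$ and $\gamma\in\OK^\times$ extend to commuting continuous endomorphisms of $A$, and $\OK^\times$ preserves the filtration. Moreover:
\begin{enumerate}[$(i)$]
\item $\varphi$ is injective, $\varphi^n(A)$ is the set of $p^n$th powers in $A$, and $A=\bigoplus_{u\in\mathcal{T}}[u]\varphi(A)$.
\item For $\gamma\in U$ we have $\gamma(Y_j)/Y_j\in1+F^{p-1}A$ and $(\gamma-1)F^dA\subseteq F^{d+p-1}A$ for all $d$.
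\end{enumerate}
\end{lem}
\begin{proof}
The formula $\varphi(Y_j)=Y_{j-1}^p$ defines $\varphi$ on $A$. It gives the first two claims in $(i)$, as $\F$ is perfect. The monomials $\underline{Y}^c$ with $0\leq c_j<p$ form a basis both of $A$ over $\varphi(A)$ and of $R$ over $\varphi(R)$. The elements $[u]$ ($u\in\mathcal{T}$) form another basis of $R$ over $\varphi(R)$, hence also of $A$ over $\varphi(A)$.

For $b\in\mathcal{T}\setminus\{0\}$ we have $b(Y_j)=\sigma_j(b)Y_j$. For $\gamma=1+pa\in U$ and $u\in\OK$ the element $\gamma[u]-[u]=[u]([au]-1)^p$ has degree at least $p$. So $\gamma(Y_j)/Y_j$ lies in the multiplicative group $1+F^{p-1}A$. Therefore the action of $\OK^\times$ extends to $A$, and $\gamma(\underline{Y}^c)/\underline{Y}^c\in1+F^{p-1}A$ for all $\gamma\in U$ and $c\in\mathbb{Z}^f$. This proves $(ii)$. The commutation relations hold on $R$, hence on $A$ by continuity.
\end{proof}

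By a \emph{filtered $A$-module} we mean an $A$-module $D$ with a decreasing, exhaustive, separated and complete filtration $(F^dD)_{d\in\mathbb{Z}}$ such that $F^eA\cdot F^dD\subseteq F^{d+e}D$. We call it \emph{good} if $\gr D$ is finitely generated over $\gr A$.

\begin{lem}\label{good}
Let $D$ be a good filtered $A$-module. Then every $A$-submodule of $D$ is finitely generated and closed, and $\rk_AD=\rk_{\gr A}\gr D$.
\end{lem}
\begin{proof}
Let $L$ be a submodule with closure $\overline{L}$, both with the induced filtration. Choose finitely many $x_i\in L$, of degrees $d_i$, whose symbols generate $\gr L=\gr\overline{L}$. Successive approximation gives
\begin{equation}\label{goodgen}
F^d\overline{L}=\sum_iF^{d-d_i}A\cdot x_i\qquad(d\in\mathbb{Z})\ .
\end{equation}
So $\overline{L}=L$ is generated by the $x_i$.

The graded module $\gr D$ is a localization of a finitely generated graded module over $\F[y_0,\dots,y_{f-1}]$. Hence it has a finite resolution by finitely generated graded free modules. Applying \eqref{goodgen} to $D$ and to the successive kernels, we lift this to a free resolution of $D$ whose terms have the same ranks. Taking alternating sums gives the last claim.
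\end{proof}

\subsection{Descent of $U$-stable submodules}

We say that a filtered $A$-module $D$ with a semilinear action of $U$ is \emph{small} if
\begin{equation}\label{small}
(\gamma-1)F^dD\subseteq F^{d+2}D\qquad\text{for all }\gamma\in U,\ d\in\mathbb{Z}\ .
\end{equation}
For instance, $A$ is small by Lemma \ref{ringA}$(ii)$. By Lemma \ref{ringA}$(i)$ we have
\begin{equation*}
\varphi^*D=\bigoplus_{u\in\mathcal{T}}[u]\otimes D\ .
\end{equation*}
We give this the product topology and the diagonal action of $U$, and denote by $\pr$ the projection onto the summand $1\otimes D$. The elements of $A$ and of $U$ act continuously on $\varphi^*D$. If we let $A$ act on $\varphi^*D$ through $\varphi$ then it is isomorphic to $D^q$. Hence for good $D$ all $A$-submodules of $\varphi^*D$ are closed, by Lemma \ref{good}.

For $b\in\mathcal{T}$ put $\gamma_b:=1+pb\in U$, and consider the operator
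\begin{equation*}
\Theta:=\varphi(Y_0)^{-1}\sum_{b\in\mathcal{T}\setminus\{0\}}\sigma_0(b)^{-1}\gamma_b
\end{equation*}
on $\varphi^*D$. It approximates the derivation $[u]\mapsto\sigma_0(u)[u]$ of $R$ in the following sense.

\begin{pro}\label{projector}
Let $D$ be small. Then for all $w\in\varphi^*D$ we have
\begin{equation*}
\pr(w)=\lim_{n\to\infty}\left(1-\Theta^{(q-1)p^n}\right)(w)\ .
\end{equation*}
\end{pro}
\begin{proof}
For $u,b\in\mathcal{T}$ and $x\in D$ we compute
\begin{equation*}
\gamma_b([u]\otimes x)=[u+pbu]\otimes\gamma_b(x)=[u]\otimes[bu]\gamma_b(x)\ .
\end{equation*}
Further, we have
\begin{equation*}
\sum_{b\in\mathcal{T}\setminus\{0\}}\sigma_0(b)^{-1}[bu]=\sigma_0(u)Y_0\ .
\end{equation*}
Indeed, for $u\neq0$ this follows by substituting $b'=bu$. For $u=0$ both sides vanish, since $\sigma_0$ is a nontrivial character of $\mathcal{T}\setminus\{0\}$. Writing $\gamma_b(x)=x+(\gamma_b-1)x$, we obtain
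\begin{equation*}
\Theta([u]\otimes x)=[u]\otimes\bigl(\sigma_0(u)x+\varepsilon_u(x)\bigr)\ ,
\end{equation*}
where
\begin{equation*}
\varepsilon_u(x):=Y_0^{-1}\sum_{b\in\mathcal{T}\setminus\{0\}}\sigma_0(b)^{-1}[bu](\gamma_b-1)x\ .
\end{equation*}
The operator $\varepsilon_u$ is $\F$-linear. Since $Y_0^{-1}$ has degree $-1$, condition \eqref{small} gives $\varepsilon_u(F^dD)\subseteq F^{d+1}D$. As we are in characteristic $p$, the operator $\Theta^{(q-1)p^n}$ acts on the summand $[u]\otimes D$ through
\begin{equation*}
\left(\sigma_0(u)^{p^n}+\varepsilon_u^{p^n}\right)^{q-1}\ .
\end{equation*}
This differs from the scalar $\sigma_0(u)^{(q-1)p^n}$ by an operator raising degrees by at least $p^n$. The scalar is $0$ if $u=0$ and $1$ otherwise, and the statement follows.
\end{proof}

\begin{thm}\label{descentthm}
Let $D$ be small and let $L\subseteq\varphi^*D$ be a closed $U$-stable $A$-submodule. Then $D':=\{x\in D\mid1\otimes x\in L\}$ is a closed $U$-stable $A$-submodule of $D$, and $L=\varphi^*D'$.
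\end{thm}
\begin{proof}
The first claim and the inclusion $\varphi^*D'\subseteq L$ are clear, as $1\otimes ax=\varphi(a)(1\otimes x)$. Since $L$ is closed and stable under $\Theta$, it is stable under $\pr$ by Prop.\ \ref{projector}. So if $w=\sum_{u\in\mathcal{T}}[u]\otimes x_u$ lies in $L$ then so does $\pr([-u]w)=1\otimes x_u$ for each $u$. This means that $w$ lies in $\varphi^*D'$.
\end{proof}

\subsection{$U$-invariant ideals in $A$}

For the group $\OK^\times$ the first part of the next corollary is known \cite[\S3.1.1]{BHHMS2}. It is an analogue of \cite[Prop.\ 2.1]{Z}. We include the short deduction from Theorem \ref{descentthm}.

\begin{cor}\label{noideal}
\begin{enumerate}[$(i)$]
\item The only $U$-stable ideals of $A$ are $0$ and $A$. Every finitely generated $A$-module with a semilinear action of $U$ is torsion-free.
\item We have $\Frac(A)^U=\F$.
\end{enumerate}
\end{cor}
\begin{proof}
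We identify $\varphi^*A$ with $A$ by the $U$-equivariant map $a\otimes a'\mapsto a\varphi(a')$.

$(i)$ Let $\mathfrak{a}$ be a $U$-stable ideal contained in a maximal ideal $\mathfrak{n}$. Applying Theorem \ref{descentthm} $n$ times, we find an ideal $\mathfrak{a}_n$ with $\mathfrak{a}=A\varphi^n(\mathfrak{a}_n)$. By Lemma \ref{ringA}$(i)$ the ideal $\mathfrak{a}$ is generated by $p^n$th powers, necessarily of elements of $\mathfrak{n}$. So $\mathfrak{a}\subseteq\bigcap_n\mathfrak{n}^{p^n}$, which is $0$ by Krull's intersection theorem. For the second claim, the annihilator of the torsion submodule is a nonzero $U$-stable ideal, so it contains $1$.

$(ii)$ The ideal of denominators of an element $x\in\Frac(A)^U$ is nonzero and $U$-stable, whence $x\in A$. We have $\Theta(x)=0$ because $\sum_{b\neq0}\sigma_0(b)^{-1}=0$. By Prop.\ \ref{projector} we get $x=\pr(x)=\varphi(x_1)$ for some $x_1\in A$, which is again $U$-invariant. By induction $x$ lies in $\varphi^n(A)$ for all $n$. So only the monomial $1$ occurs in its expansion.
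\end{proof}

\subsection{A criterion for \'etaleness}

Let $D$ be an $A$-module with a semilinear action of $\OK^\times$. Let $\psi\colon D\to D$ be an additive map commuting with $\OK^\times$ such that $\psi(\varphi(a)x)=a\psi(x)$ for all $a\in A$ and $x\in D$. We call such a pair a \emph{$(\psi,\OK^\times)$-module}, and define
\begin{equation*}
\beta\colon D\to\varphi^*D\ ,\qquad\beta(x):=\sum_{u\in\mathcal{T}}[u]\otimes\psi([-u]x)\ .
\end{equation*}
Each term depends only on the class of $u$ in $\OK/p\OK$. Hence $\beta$ commutes with $\OK^\times$ and with $N_0$. It is also $\varphi(A)$-linear, so it is $A$-linear by Lemma \ref{ringA}$(i)$. Note that $\pr(\beta(x))=1\otimes\psi(x)$.

We say that $D$ is \emph{\'etale} if $\beta$ is bijective. Then $\varphi(x):=\beta^{-1}(1\otimes x)$ is an injective semilinear operator on $D$. It commutes with $\OK^\times$, and its linearization is $\beta^{-1}$. So $D$ is an \'etale $(\varphi,\OK^\times)$-module in the usual sense.

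\begin{thm}\label{criterion}
Let $D$ be a $(\psi,\OK^\times)$-module admitting a filtration for which it is good and small. Then $D$ is \'etale if and only if $\psi$ is surjective.
\end{thm}
\begin{proof}
If $D$ is \'etale then $\psi\circ\varphi=\mathrm{id}$. Conversely, assume that $\psi$ is surjective. The image of $\beta$ is a $U$-stable $A$-submodule of $\varphi^*D$, and it is closed since $D$ is good. By Theorem \ref{descentthm} it equals $\varphi^*D'$ for a submodule $D'\subseteq D$. Applying $\pr$ we get $D'=\psi(D)=D$. So $\beta$ is surjective.

As $\varphi$ is injective on $A$, the modules $D$ and $\varphi^*D$ have the same finite rank. Therefore $\Ker(\beta)$ is a torsion module, and it vanishes by Cor.\ \ref{noideal}$(i)$.
\end{proof}

\begin{rem}
The theorem becomes false if $d+2$ is replaced by $d+1$ in \eqref{small}. Let $D:=A$, with its usual action of $\OK^\times$ but with the module structure $a\ast x:=\varphi(a)x$. This is free of rank $q$. The filtration $F^dD:=\bigoplus_u[u]\varphi(F^dA)$ is good, and $(\gamma-1)F^dD\subseteq F^{d+1}D$ for $\gamma\in U$. The surjective map $\psi(\sum_u[u]\varphi(a_u)):=a_0$ makes $D$ a $(\psi,\OK^\times)$-module. However, $\psi([-u]\ast x)=\psi([-pu]x)=[-u]\psi(x)$, so $\Ker(\beta)=\Ker(\psi)\neq0$.
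\end{rem}

\section{The \'etale property of $D_A(\pi)$}\label{etale}

Let $\pi$ be a representation. We put $M:=\pi^\vee$ and $D:=D_A(\pi)$, and write $\iota\colon M\to D$ for the natural map. The $A$-submodule generated by $\iota(M)$ is dense in $D$.

\subsection{Proof of Theorem \ref{thmA}}

We first recall the operators defined in \cite[\S3.1.2]{BHHMS2}, keeping track of their effect on the filtration.

\begin{lem}\label{gammaaction}
The action of $\OK^\times$ on $M$ extends uniquely to a semilinear action on $D$ preserving the filtration. The module $D$ is small.
\end{lem}
\begin{proof}
For $\gamma\in\OK^\times$ the element $\gamma(Y)$ is a unit of degree $f$ in $A$. So the formula $\gamma(Y^{-k}m):=\gamma(Y)^{-k}\iota(\gamma m)$ defines a filtered map $M[1/Y]\to D$, which extends to $D$. A continuous semilinear operator on $D$ is determined by its values on $\iota(M)$. This gives the uniqueness, and shows that we have defined a group action.

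Now let $\gamma\in U$ and $m\in\mathfrak{m}^{d+fk}M$. We have
\begin{equation*}
(\gamma-1)(Y^{-k}m)=\bigl(\gamma(Y^{-k})-Y^{-k}\bigr)\iota(\gamma m)+Y^{-k}\iota((\gamma-1)m)\ .
\end{equation*}
The first term lies in $F^{d+p-1}D$ by Lemma \ref{ringA}$(ii)$. The second lies in $F^{d+2}D$, since $\diag(\gamma,1)-1\in\mathfrak{m}^2$. So \eqref{small} holds on a dense subspace of $F^dD$, and hence on all of it.
\end{proof}

\begin{lem}\label{psi}
The operator $m\mapsto t^{-1}m$ on $M$ extends uniquely to a continuous operator $\psi$ making $D$ a $(\psi,\OK^\times)$-module. We have $\psi(F^{pd+f(p-1)}D)\subseteq F^dD$ for all $d\in\mathbb{Z}$.
\end{lem}
\begin{proof}
We first show that $t^{-1}\mathfrak{m}^eM\subseteq\mathfrak{m}^dM$ for $e:=pd+f(p-1)$. We may assume $d\geq0$. The monomials $\underline{Z}^a\underline{H}^b\underline{Y}^c$ with $|a|+2|b|+|c|=e$ span $\mathfrak{m}^e/\mathfrak{m}^{e+1}$. By Nakayama's lemma they generate $\mathfrak{m}^e$ as a right ideal. Write $\underline{Y}^c=\varphi(\underline{Y}^{c'})\underline{Y}^{c''}$ with $0\leq c''_j<p$, so that $p|c'|\geq|c|-f(p-1)$. For $m\in M$ we have
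\begin{equation*}
t^{-1}\underline{Z}^a\underline{H}^b\underline{Y}^cm=(t^{-1}\underline{Z}^at)\,\underline{H}^b\,\underline{Y}^{c'}\,\bigl(t^{-1}\underline{Y}^{c''}m\bigr)\ .
\end{equation*}
Since $t^{-1}\overline{N}_1t\subseteq\overline{N}_1$, the right hand side lies in $\mathfrak{m}^{|a|+2|b|+|c'|}M$. The claim follows, as $|a|+2|b|+|c'|\geq(e-f(p-1))/p=d$.

We have $t^{-1}\varphi(a)m=at^{-1}m$ for $a\in R$, and $\varphi(Y)=Y^p$. So we can, and must, define $\psi(Y^{-pk}m):=Y^{-k}t^{-1}m$ on $M[1/Y]$. By the claim this map satisfies the stated estimate, so it extends to $D$. The relation $\psi(\varphi(a)x)=a\psi(x)$ follows by continuity. Finally, $\psi$ commutes with $\OK^\times$ on $\iota(M)$, because the diagonal torus is commutative. By semilinearity and continuity it does so on $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Since $\pi$ lies in $\mathcal{C}$, the filtered module $D$ is good. It is small by Lemma \ref{gammaaction}. The image of $\psi$ is an $A$-submodule of $D$, as $a\psi(x)=\psi(\varphi(a)x)$. It contains $\psi(\iota(M))=\iota(t^{-1}M)=\iota(M)$, so it is dense. By Lemma \ref{good} it is also closed. Hence $\psi$ is surjective, and $D$ is \'etale by Theorem \ref{criterion}.
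\end{proof}

\begin{rem}
If $\pi$ does not lie in $\mathcal{C}$, we may still apply Theorem \ref{descentthm} to the closure of $\beta(D)$. So $\beta$ has dense image for every representation $\pi$.
\end{rem}

\subsection{The dimension of $V(\pi)$}

The trace map $\OK\to\Zp$ induces a homomorphism $R\to\F\bs\Zp\js=\F\bs X\js$ sending each $Y_j$ to a uniformizer. It extends to a ring homomorphism $A\to\F\bg X\jg$ commuting with $\varphi$ and with $\Gamma:=\Zp^\times$. We use the following comparison theorem.

\begin{thm}[{\cite[\S3.1.3]{BHHMS2}}]\label{comparison}
For $\pi$ in $\mathcal{C}$ let $D_A(\pi)^{\et}$ be the largest \'etale quotient of $D_A(\pi)$. There is an isomorphism
\begin{equation*}
D^\vee_\xi(\pi)\cong\F\bg X\jg\otimes_AD_A(\pi)^{\et}
\end{equation*}
of \'etale $(\varphi,\Gamma)$-modules over $\F\bg X\jg$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thmB}]
The Fitting ideals of $D$ are $U$-stable, so by Cor.\ \ref{noideal}$(i)$ each of them is $0$ or $A$. Hence $D$ is a projective $A$-module. Its rank is $m(\pi)$ by Lemma \ref{good}. By Theorems \ref{thmA} and \ref{comparison} we have $D^\vee_\xi(\pi)\cong\F\bg X\jg\otimes_AD$, and this has dimension $m(\pi)$.

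In particular, $V(\pi)=0$ if and only if $D=0$, that is, if and only if $(\gr M)[1/y]=0$. The element $y^p$ is central in $\gr\Lambda$, and $\gr M$ is finitely generated over $\gr\Lambda$. So the last condition means that a power of $y$ kills $\gr M$.
\end{proof}

\subsection{Restriction to the Iwahori subgroup}

The $A$-module $D_A(\pi)$ and its action of $\OK^\times$ are defined in terms of $\pi_{\mid I}$ alone. This is not evident for $D_A(\pi)^{\et}$, whose definition involves $\psi$. By Theorem \ref{thmA} the distinction disappears.

\begin{pro}\label{power}
Let $D_1$ and $D_2$ be finitely generated \'etale $(\varphi,\OK^\times)$-modules over $A$. There is an integer $r\geq1$ such that every $U$-equivariant $A$-linear map $D_1\to D_2$ commutes with $\varphi^r$.
\end{pro}
\begin{proof}
Let $\mathcal{H}$ be the space of these maps. By Cor.\ \ref{noideal}$(i)$ it embeds into the $U$-invariants of the finite dimensional vector space $\Frac(A)\otimes_A\Hom_A(D_1,D_2)$. Invariant vectors that are linearly independent over $\Frac(A)^U$ remain so over $\Frac(A)$, as one sees from a shortest linear relation. So $\mathcal{H}$ is finite by Cor.\ \ref{noideal}$(ii)$.

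For $g\in\mathcal{H}$ put $\Phi(g):=\beta^{-1}\circ\varphi^*(g)\circ\beta\in\mathcal{H}$. We have $\Phi(g)\circ\varphi=\varphi\circ g$. As $\varphi$ is injective on $D_2$, the map $\Phi$ is injective, so it is a permutation of $\mathcal{H}$. We take $r$ to be its order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
An $I$-equivariant map $\pi\to\pi'$ has a $\Lambda$-linear dual commuting with $\OK^\times$. So it induces an $\OK^\times$-equivariant $A$-linear map $D_A(\pi')\to D_A(\pi)$. Both modules are \'etale by Theorem \ref{thmA}, and the first claim follows from Prop.\ \ref{power}.

Now assume $\pi_{\mid I}\cong\pi'_{\mid I}$. By Theorem \ref{comparison} we obtain an $\F\bg X\jg$-linear isomorphism $D^\vee_\xi(\pi')\cong D^\vee_\xi(\pi)$ commuting with $\Gamma$ and with $\varphi^r$ for some $r\geq1$. Let $E^{\mathrm{sep}}$ be the separable closure of $E:=\F_p\bg X\jg$, with its usual action of $\Gal(\overline{\Qp}/\Qp)$. By \cite{F} there is an isomorphism
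\begin{equation*}
E^{\mathrm{sep}}\otimes_ED^\vee_\xi(\pi)\cong E^{\mathrm{sep}}\otimes_{\F_p}V(\pi)
\end{equation*}
compatible with $\varphi$ and with the Galois action, and similarly for $\pi'$. Taking $\varphi^r$-invariants gives a Galois equivariant isomorphism $\F_{p^r}\otimes_{\F_p}V(\pi')\cong\F_{p^r}\otimes_{\F_p}V(\pi)$. The Galois group of the unramified extension of degree $r$ acts trivially on $\F_{p^r}$. So $V(\pi')^{\oplus r}\cong V(\pi)^{\oplus r}$ as representations of this group over $\F$, and we conclude by the Krull--Schmidt theorem.
\end{proof}

\section{A $G$-equivariant sheaf on $\mathbb{P}^1(K)$}\label{sheaf}

We keep the notation $M$, $D$ and $\iota$ of section \ref{etale}. Sheaves on flag varieties were attached to \'etale modules for groups over $\Qp$ in \cite{C,SVZ,Z}. In our case the operators needed for the gluing come from an action of $I$ on $D$.

\subsection{The action of the Iwahori subgroup}

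The next lemma is a special case of algebraic microlocalization (cf.\ \cite{LvO}). We need the explicit formula.

\begin{lem}\label{Laction}
There is a $\Lambda$-module structure on $D$ such that $\iota$ is $\Lambda$-linear, the subring $R$ acts through $A$, and $\mathfrak{m}^eF^dD\subseteq F^{d+e}D$. For $\lambda\in\Lambda$ and $x\in D$ we have
\begin{equation}\label{limit}
\lambda x=\lim_{n\to\infty}Y^{-p^n}\lambda Y^{p^n}x\ .
\end{equation}
\end{lem}
\begin{proof}
Since $y^p$ is central in $\gr\Lambda$, we have $[Y^p,\mathfrak{m}^e]\subseteq\mathfrak{m}^{e+fp+1}$. Using $\ad(Y^{p^n})=\ad(Y^p)^{p^{n-1}}$ and the Leibniz rule we deduce
\begin{equation}\label{commutator}
[Y^l,\mathfrak{m}^e]\subseteq\mathfrak{m}^{e+fl+p^{n-1}}\qquad\text{whenever }n\geq1\text{ and }p^n\mid l\ .
\end{equation}
Let $\lambda\in\mathfrak{m}^e$, and let $x=Y^{-k}m\in M[1/Y]$ with $m\in\mathfrak{m}^{d+fk}M$. For $n\geq1$ with $p^n\geq k$ put
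\begin{equation*}
\lambda_n(x):=Y^{-p^n}\bigl(\lambda Y^{p^n-k}m\bigr)\in F^{d+e}(M[1/Y])\ .
\end{equation*}
Two expressions for $x$ give the same value when $n$ is large. By \eqref{commutator} the difference
\begin{equation*}
\lambda_{n+1}(x)-\lambda_n(x)=Y^{-p^{n+1}}\bigl([\lambda,Y^{p^{n+1}-p^n}]Y^{p^n-k}m\bigr)
\end{equation*}
has degree at least $d+e+p^{n-1}$. So $\lambda x:=\lim_n\lambda_n(x)$ exists in $F^{d+e}D$, and $\lambda x-\lambda_n(x)$ has degree at least $d+e+p^{n-1}$. The map $x\mapsto\lambda x$ extends to $D$ by continuity, and it is additive in both variables.

For $\lambda\in R$ we get the given multiplication. Taking $k=0$ and using \eqref{commutator} shows $\lambda\iota(m)=\iota(\lambda m)$. For $\lambda,\mu\in\Lambda$ we have $\lambda_n(\mu_n(x))=(\lambda\mu)_n(x)$ if we write $\mu_n(x)$ with denominator $Y^{p^n}$. So $\lambda\cdot\mu_n(x)-(\lambda\mu)_n(x)$ has degree at least $d+p^{n-1}$, and letting $n\to\infty$ gives $\lambda(\mu x)=(\lambda\mu)x$. Finally, \eqref{limit} follows from \eqref{commutator}.
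\end{proof}

In particular, $I_1$ acts on $D$. On $T_1$ this is the action of Lemma \ref{gammaaction}, because $(\gamma(Y)/Y)^{p^n}$ tends to $1$ for $\gamma\in U$. For $b\in\mathcal{T}\setminus\{0\}$ the element $\tau_b:=\diag(b,1)$ already acts on $D$, and it multiplies $Y$ by a scalar. So the construction gives $\tau_b(\lambda x)=(\tau_b\lambda\tau_b^{-1})\tau_b(x)$. Letting $K^\times$ act by the central character of $M$, we obtain an action of $IK^\times$ on $D$ for which $\iota$ is equivariant.

The group $G$ acts on $\mathbb{P}^1(K)=K\cup\{\infty\}$ by fractional linear transformations. The stabilizer of the subset $\OK$ is $IK^\times$, and it permutes the subsets $n(u)t\OK=u+p\OK$ ($u\in\mathcal{T}$). So for $g\in IK^\times$ and $u\in\mathcal{T}$ there are unique $u'\in\mathcal{T}$ and $g'\in IK^\times$ with
\begin{equation*}
g\,n(u)t=n(u')t\,g'\ .
\end{equation*}
If $g$ lies in $I_1$ then so does $g'$, since it has the same diagonal entries as $n(-u')gn(u)\in I_1$. The formula
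\begin{equation*}
g([u]\otimes x):=[u']\otimes g'x
\end{equation*}
defines an action of $IK^\times$ on $\varphi^*D$ by continuous operators. On $N_0$ and on $\OK^\times$ it is the action that we already have.

\begin{pro}\label{equivariant}
The map $\beta\colon D\to\varphi^*D$ is $IK^\times$-equivariant.
\end{pro}
\begin{proof}
We know this for $K^\times$ and for the elements $\tau_b$, so let $g\in I_1$. For $m\in M$ we have $\beta(\iota(m))=\sum_u[u]\otimes\iota((n(u)t)^{-1}m)$. Since $g'(n(u)t)^{-1}=(n(u')t)^{-1}g$, we get $g\beta(\iota(m))=\beta(\iota(gm))$.

For $n\geq1$ we have $Y^{p^n}([u]\otimes x)=[u]\otimes Y^{p^{n-1}}x$. Applying \eqref{limit} to the elements $g'\in I_1$, we see that $Y^{-p^n}gY^{p^n}w$ tends to $gw$ for all $w\in\varphi^*D$. Now let $x$ be in the image of $M[1/Y]$. Then $Y^{p^n}x$ lies in $\iota(M)$ for large $n$. As $\beta$ is continuous and $A$-linear, we compute
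\begin{equation*}
\beta(gx)=\lim_nY^{-p^n}\beta(gY^{p^n}x)=\lim_nY^{-p^n}gY^{p^n}\beta(x)=g\beta(x)\ .
\end{equation*}
Such elements $x$ are dense in $D$.
\end{proof}

This has a consequence for the support of $\gr\pi^\vee$. Away from $y=0$, membership in $\mathcal{C}$ forces the nilpotence condition of the example in section \ref{notations}.

\begin{cor}
For $\pi$ in $\mathcal{C}$ all the $z_j$ and $h_j$ act nilpotently on $(\gr\pi^\vee)[1/y]$.
\end{cor}
\begin{proof}
Put $L^d:=\bigoplus_u[u]\otimes F^dD$. There is a constant $c$ such that
\begin{equation*}
\beta(F^{pd+c}D)\subseteq L^d\subseteq\beta(F^{pd-c}D)\qquad(d\in\mathbb{Z})\ .
\end{equation*}
The first inclusion follows from Lemma \ref{psi}. For the second, \eqref{goodgen} gives $L^d=\sum_{u,i}\varphi(F^{d-d_i}A)([u]\otimes x_i)$ for finitely many $x_i\in D$. We then apply the $A$-linear map $\beta^{-1}$, which exists by Theorem \ref{thmA}.

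If $g$ lies in $\overline{N}_1$ or in $T_1$ then $u'=u$ for all $u$, whence $(g-1)L^d\subseteq L^{d+1}$. So $Z_j$ and $H_j$ map $L^d$ into $L^{d+1}$. By Prop.\ \ref{equivariant} the operators $Z_j^k$ and $H_j^k$ raise degrees on $D$ by at least $pk-2c-p$. For large $k$ this exceeds $2k$. Therefore $z_j^k$ and $h_j^k$ vanish on $\gr D=(\gr\pi^\vee)[1/y]$.
\end{proof}

\subsection{Construction of the sheaf}

\begin{proof}[Proof of Theorem \ref{thmD}]
By a \emph{ball} we mean a subset $B=g\OK$ of $\mathbb{P}^1(K)$ with $g\in G$. Let $\mathfrak{D}_\pi(B)$ be the set of pairs $(g,x)\in G\times D$ with $g\OK=B$, modulo the relations $(gh,x)=(g,hx)$ for $h\in IK^\times$. This is a topological vector space isomorphic to $D$. Left multiplication by $g_0\in G$ on the first entry gives an isomorphism $\mathfrak{D}_\pi(B)\to\mathfrak{D}_\pi(g_0B)$.

The ball $B=g\OK$ is the disjoint union of its $q$ maximal proper subballs $B_u:=gn(u)t\OK$ ($u\in\mathcal{T}$). Consider the map
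\begin{eqnarray}
\mathfrak{D}_\pi(B)&\to&\bigoplus_{u\in\mathcal{T}}\mathfrak{D}_\pi(B_u)\notag\\
(g,x)&\mapsto&\bigl(gn(u)t,\ \psi([-u]x)\bigr)_{u\in\mathcal{T}}\ .\label{subdivide}
\end{eqnarray}
It is well-defined by Prop.\ \ref{equivariant}, and it commutes with the action of $G$. By Theorem \ref{thmA} it is bijective.

Every compact open subset $\mathcal{U}\subseteq\mathbb{P}^1(K)$ has a finite partition into balls, and any two such partitions have a common refinement. A refinement is obtained by repeatedly replacing a ball by its maximal proper subballs, so \eqref{subdivide} gives an isomorphism between the corresponding direct sums. This does not depend on the order of the subdivisions: its component for $B'\subseteq B$ is the composite along the unique maximal chain of balls from $B$ to $B'$. We define $\mathfrak{D}_\pi(\mathcal{U})$ as the limit of the spaces $\bigoplus_i\mathfrak{D}_\pi(B_i)$ over all partitions $\mathcal{U}=\coprod_iB_i$ into balls. The restriction maps are the projections onto partial sums. This presheaf on compact open subsets turns finite disjoint unions into direct sums. Hence it extends uniquely to a $G$-equivariant sheaf on $\mathbb{P}^1(K)$.

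For $m\in M$ and $B=g\OK$ the element $(g,\iota(g^{-1}m))\in\mathfrak{D}_\pi(B)$ does not depend on the choice of $g$, since $\iota$ is $IK^\times$-equivariant. These elements are compatible with \eqref{subdivide} by the definition of $\psi$. So they glue to a global section, and we obtain a continuous $G$-equivariant map $M\to\mathfrak{D}_\pi(\mathbb{P}^1(K))$. The functoriality is clear from the construction.

The kernel of this map is a closed $G$-stable subspace of $M$. If $m(\pi)\neq0$ then $D\neq0$, so $\iota\neq0$ and the kernel is not all of $M$. If in addition $\pi$ is irreducible then the kernel is zero.
\end{proof}

\begin{rem}
By \eqref{subdivide}, acting by $t$ on a section over $\OK$ and then extending by zero is the operator $\varphi$ on $D_A(\pi)$. Likewise, $\mathfrak{D}_\pi(\OK^\times)=D_A(\pi)^{\psi=0}$. So the matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ induces an involution of $D_A(\pi)^{\psi=0}$ for every $\pi$ in $\mathcal{C}$. This is the analogue of Colmez's operator $w_D$ in \cite{C}.
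\end{rem}

\end{document}
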